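# A short projective-plane proof of the price-of-anarchy bound for 2-neighborhood maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** De la Haye, Lenzner, Schmand and Schröder proved that the 2-neighborhood maximization game has Nash equilibria of diameter 2 that cost Ω(log(n/α)) times the optimum. We give a simpler proof, in which one count rules out every deviation of every agent. It yields the stronger bound min{√n, n/α}/16, which is optimal up to a constant factor for α ≥ √n.

## 1. Introduction

### The game

There are n agents and an edge price α > 0. Agent u chooses a set S_u of other agents and buys an undirected edge to each of them. An agent *misses* another if their distance in the resulting graph exceeds 2. The cost of u is

$$\alpha|S_u|+\#\{\text{agents missed by }u\}.$$

A profile is a *Nash equilibrium* (NE) if no agent can lower her cost by changing her set. The social cost is the sum of the agents' costs, and OPT is its minimum over all profiles. A star shows that OPT ≤ α(n−1).

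We write N[u] for the set consisting of u and her neighbors. Thus u misses v exactly when N[u] ∩ N[v] = ∅.

### Previous results

The theorem we reprove is the main price-of-anarchy result of de la Haye, Lenzner, Schmand and Schröder [1, Theorem 3 and the first theorem of Section 4]:

> For every α there are Nash equilibria of diameter 2 with maximum outdegree Ω(log(n/α)), with Ω(n log(n/α)) edges, and hence with social cost Ω(log(n/α))·OPT.

Here outdegree means the number of edges bought. Connectivity is an essential part of the statement, since for 1 ≤ α ≤ n the empty graph is a trivial equilibrium of ratio n/α. I know of no later improvement or simplification for general α.

The game is a special case of the celebrity games of Àlvarez, Blesa, Duch, Messegué and Serna [2], who proved an O(n/α) upper bound. They also have a linear lower bound for particular celebrity games, but as [1] explains, it relies on unequal weights or inconsistent tie-breaking.

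For α < 1, it is shown in [2] that the equilibria coincide with those of the bounded-distance game of Bilò, Gualà and Proietti [3]. In that game every agent *must* be within distance 2 of all others, and the price of anarchy is Ω(√n) and O(√(n log n)) [3]. So a √n lower bound was already known for α < 1.

### What is new

**Theorem 1.** *Let n ≥ 3 and 0 < α ≤ n−1, and put m = min{√n, n/α}. There is a Nash equilibrium of diameter 2 on exactly n agents in which at least n/2 agents buy more than m/8 edges each. In particular, it has more than nm/16 edges, and its social cost is at least (m/16)·OPT.*

The range of α is the largest possible. An agent who buys nothing pays at most n−1, so for α > n−1 no edge is bought in any equilibrium.

Theorem 1 contains the theorem of [1]. For α ≥ 1 we have m ≥ √(n/α) ≥ ln(n/α). For each fixed α < 1 we have m = √n, which exceeds ln(n/α) for large n. More precisely, the construction in [1] gives order log(n/⌈α⌉), while m ≥ √(n/⌈α⌉) throughout the range.

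The proof in [1] has five steps:

1. Construct a k-regular base graph on 2k+1 vertices.
2. Attach groups of "satellites" to all (k+1)-subsets of the base.
3. Show that these subsets dominate the base graph.
4. Treat the deviations of base vertices and of satellites separately.
5. Estimate k with Stirling's formula.

We keep the satellites of [1], but arrange that *every* agent who buys an edge sees exactly one line of a projective plane. The diameter is then 2 because any two lines meet. Stability follows for all agents at once, because a set smaller than a line avoids many lines. The regular graph, the domination argument, the case distinction and the asymptotic estimates are no longer needed.

Finite planes were used earlier to build equilibria of other network creation games, by Albers, Eilts, Even-Dar, Mansour and Roditty [4] and, in coordinates, in [3]. The proof uses no result from any of these papers.

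Section 2 is the entire proof. Section 3 discusses sharpness. Section 4 is an independent supplement on two other results of [1].

## 2. Proof of Theorem 1

Let q be a prime power. The points and lines of the projective plane of order q are the subspaces of 𝔽_q³ of dimension 1 and 2. There are M = q²+q+1 points and M lines. Every line has q+1 points, and every point is on q+1 lines. Any two lines meet, and any two points lie on exactly one line.

Any k points meet at most kq+1 lines. Indeed, the first point is on q+1 lines, and each further point adds at most q, since it shares a line with the first. Subtracting from M gives:

$$\text{A set of at most } q+1-d \text{ points is disjoint from at least } qd \text{ lines.}\tag{1}$$

**Construction.** Let t be the least integer with tq > α+1, and suppose that n ≥ (t+1)M. Identify M of the agents with the set P of points, and fix a point o. Call the other agents *satellites*.

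- Assign a line L_u to each satellite u, using every line at least t times. The satellite u buys edges to all points of L_u.
- Make each line through o a clique. Each clique edge is bought by exactly one of its endpoints, never by o.

For a point u ≠ o, let L_u be the line through u and o. Then o buys nothing, N[o] ⊇ P, and

$$S_u\subseteq N[u]\cap P=L_u\qquad\text{for every agent }u\ne o.\tag{2}$$

**Diameter.** Any two lines meet, so any two closed neighborhoods meet. Satellites are pairwise non-adjacent, so the diameter is exactly 2.

**Stability.** Nobody is missed, so an agent u could gain only by switching to a set S′ with |S′| < |S_u|. In particular u ≠ o. Put

$$d=|S_u|-|S'\cap P|\ \ge 1 .$$

The switch saves at most αd, and S′ contains at most d−1 satellites.

Let X be the set of points in N[u] after the switch. By (2), |X| ≤ q+1−d. By (1), at least tqd satellites w have L_w ∩ X = ∅. At most d of them belong to S′ ∪ {u}. Each of the others still has neighborhood exactly L_w, which contains neither u nor a neighbor of u. So u now misses at least

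$$tqd-d=(tq-1)d>\alpha d$$

agents, and the switch strictly increases her cost. Hence the profile is an NE.

**Choice of q.** If m ≥ 8, let q ≥ 2 be the power of two with m/8 < q ≤ m/4. Then

$$(t+1)M\le\Big(\frac{\alpha+1}{q}+2\Big)\,2q^2\le 2q\alpha+5q^2\le\frac n2+\frac{5n}{16}<n,$$

so the construction applies. Since n ≥ 2M, at least n/2 agents are satellites, and each buys q+1 > m/8 edges.

If m < 8, take a star in which every leaf buys her edge. A leaf who buys nothing instead pays n−1 ≥ α, so this is an NE. It has diameter 2, and n−1 agents buy 1 > m/8 edges each.

In both cases the social cost exceeds αnm/16, while OPT ≤ α(n−1). ∎

## 3. Ties and sharpness

**Ties.** As in [1], the bound does not exploit tie-breaking between buying and not buying. In the plane construction, every deviation that changes the number of edges bought is strictly worse.

**Sharpness for α ≥ √n.** A graph with c components has at least n−c edges, and each of its agents misses at least c−1 others. For α ≤ n its social cost is therefore at least α(n−c) + n(c−1) ≥ α(n−1). So OPT = α(n−1).

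In an NE each agent pays at most n−1, so every NE costs at most (n/α)·OPT. For √n ≤ α ≤ n−1, Theorem 1 matches this up to a factor of 16.

**Sharpness for smaller α.** An NE of diameter 2 is also an equilibrium of the bounded-distance game, since an improving move in that game is an improving move here. By the upper bound of [3], it has O(n√(n log n)) edges. So for α < √n, Theorem 1 is optimal among equilibria of diameter 2 up to a factor O(√(log n)). We do not determine the worst connected NE in this range.

## 4. Supplement: two companion results

The paper [1] also proves a linear price of anarchy for greedy equilibria and a tight diameter bound for Nash equilibria. Both have short proofs that cover more edge prices.

### 4.1 Greedy equilibria

In a *greedy equilibrium*, no agent gains by adding, deleting or swapping a single edge of her own. For 1 ≤ α ≤ 2, connected greedy equilibria of cost Θ(n)·OPT are constructed in [1]. They have diameter 3. With diameter 2, only deletions need checking.

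**Proposition 2.** *For every fixed α > 0 and all large n, there is a greedy equilibrium of diameter 2 with Θ(n²) edges, and hence with cost Θ(n)·OPT.*

*Proof.* Let t = ⌈α⌉ and k = ⌊(n−1)/(t+1)⌋, with n so large that k > t. Take a clique on k *hubs*, with each edge bought by one endpoint, and one further agent z. Distribute the remaining agents among the hubs as satellites, at least t per hub. Each satellite buys edges to her hub and to z.

The diameter is 2, so additions and swaps cannot help. There are three kinds of deletion:

- A hub who deletes her edge to another hub misses that hub's satellites.
- A satellite who deletes her edge to z misses the satellites of all other hubs.
- A satellite who deletes her edge to her hub misses all k hubs.

Each deletion loses at least t ≥ α agents. Finally, the clique has Θ(n²) edges. ∎

### 4.2 The diameter

**Proposition 3.** *Every connected NE has diameter at most 3. For every α ≥ 1, some NE has diameter exactly 3.*

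The upper bound and its argument are from [1], and are included for completeness. Tightness is shown there for 1 ≤ α < 3. Our example is the affine-plane graph of [4] with one point deleted.

*Proof of the upper bound.* Suppose that u and v are at distance at least 4. If some w buys an edge to v, then deleting it loses only agents of N[v] ∖ {w}, so |N[v]| − 1 ≥ α. But u misses all of N[v], so she would gain by buying an edge to v. Hence nobody buys an edge to v, and likewise nobody buys an edge to u.

By symmetry, assume that u pays at least as much as v. If u switches to the nonempty set S_v, she reaches everyone v reached, and also herself. She then pays less than v did, a contradiction.

*Proof of tightness.* Take a prime q ≥ α+2. The agents are the q²−1 nonzero points of 𝔽_q² and all affine lines. The lines form q+1 parallel classes of q lines each. Every point buys edges to the q+1 lines through it. Every parallel class is a clique, with each edge bought by exactly one endpoint, never by a line through 0.

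Two points share a line. A point reaches any line through the parallel line containing that point. Two lines are parallel or meet in one point. So the only missed pairs are pairs of lines through 0, and the diameter is 3.

No closed neighborhood contains two lines through 0. A line through 0 owns no edges, and therefore gains at most 1 ≤ α per edge she buys. So she cannot improve.

Any other agent u misses nobody. Suppose that she switches to a strategy with d ≥ 1 fewer edges, in which s edges go to points. We show that she then misses at least d(q−1) ≥ dα agents.

- **u is a line.** Now N[u] contains at most q−d−s lines, each with at most q nonzero points. So the number of points she misses is at least q²−1−q(q−d−s)−s ≥ dq−1.
- **u is a point.** She buys h = q+1−d−s lines, so at least d+s parallel classes contain no bought line. In each of these classes she reaches at most s lines. She therefore misses at least (d+s)(q−s) = dq + s(h−1) lines, which suffices if h ≥ 1. If h = 0, she also misses q²−2−s points. Since s ≤ q and q ≥ 3, this number is at least s, so she misses at least dq agents in total. ∎
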